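\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\sect}[1]{\par\bigskip\refstepcounter{section}{\bf \thesection. #1}.}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N^*}
\newcommand{\tc}{\widetilde\chi}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\bf The $q^{-1}$-Hermite Ladder: Range and Converse of the Berg--Ismail Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berg and Ismail proved that multiplying any solution of the $q^{-1}$-Hermite moment problem by two generating functions gives an orthogonality measure for the Al-Salam--Chihara polynomials. We show that this map is injective and compute its action on the Nevanlinna parameter. For non-real conjugate parameters the action is multiplication by a Blaschke product. We determine the solutions reached by the map in every positive definite case. We also prove a converse, and find exactly the sets of conjugate parameter pairs for which it holds. Three inequivalent pairs always characterize the $q^{-1}$-Hermite measures. Two inequivalent pairs $(s,\bar s)$, $(t,\bar t)$ do so if and only if $|st|\le q^{3/2}$; when the total masses are prescribed, the condition becomes $|st|<q$.
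\end{abstract}

\bigskip
{\bf Running title}: The $q^{-1}$-Hermite Ladder.

{\it Key words and phrases}. Indeterminate moment problems, Nevanlinna parametrization, $q^{-1}$-Hermite polynomials, Al-Salam--Chihara polynomials, Blaschke products.

\sect{Introduction}
Attaching generating functions to an orthogonality measure leads from one family of $q$-orthogonal polynomials to the next. If the first moment problem is indeterminate, the procedure acts on a whole set of measures. Berg and Ismail \cite[Theorem 5.2]{BI} showed that it carries every $q^{-1}$-Hermite measure to an Al-Salam--Chihara measure. In this paper we find which solutions of the second moment problem are obtained, and when the implication can be reversed.

We begin with a general indeterminate Hamburger problem; see \cite{Ak,BV} for the facts recalled here. Let $\V$ be its set of solutions, taken to be probability measures. Let $P_n$ be the orthonormal polynomials and $Q_n$ those of the second kind. The sums $\sum c_nP_n$ with $(c_n)\in\ell^2$ form a Hilbert space $\HH$ of entire functions, which lies isometrically in $L^2(\mu)$ for each $\mu\in\V$. The Nevanlinna functions
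\begin{align*}
A(z)&=z\sum Q_n(0)Q_n(z),& B(z)&=-1+z\sum Q_n(0)P_n(z),\\
C(z)&=1+z\sum P_n(0)Q_n(z),& D(z)&=z\sum P_n(0)P_n(z)
\end{align*}
satisfy $AD-BC=1$ and
\begin{equation}\label{kernel}
K(x,y):=\sum_{n=0}^\infty P_n(x)P_n(y)=\frac{B(x)D(y)-D(x)B(y)}{x-y}.
\end{equation}
Thus the two-dimensional space $\E=\operatorname{span}\{B,D\}$ is spanned by the functions $x\mapsto(x-y)K(x,y)$. We write
\[
S[\rho](z)=\int_\R\frac{d\rho(x)}{x-z},\qquad z\notin\R,
\]
whenever the integral converges absolutely. Let $\C_+$ be the upper half-plane, and let $\NN$ consist of the holomorphic functions on $\C_+$ with non-negative imaginary part, together with the constant $\infty$. By Nevanlinna's theorem, the formula $S[\mu]=-(A\varphi-C)/(B\varphi-D)$ is a bijection between $\varphi\in\NN$ and $\mu\in\V$. A constant $\varphi\in\R\cup\{\infty\}$ gives the $N$-extremal solution supported by the zeros of $D-\varphi B$ (of $B$ if $\varphi=\infty$). A constant $\varphi\in\C_+$ gives a density proportional to $|D-\varphi B|^{-2}$.

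We need this theorem in a form that does not single out $B$ and $D$. Part (iii) below is an identity of a kind familiar from de Branges' theory \cite{dB}.

\begin{pro}\label{general}
(i) For $E\in\E$ there is an entire function $E^\flat$, real on $\R$ if $E$ is, such that $S[E\mu]=E\,S[\mu]+E^\flat$ for all $\mu\in\V$.

(ii) Let $E_1,E_2$ be a basis of $\E$. Then $E_2/E_1$ maps $\R$ into a circle on the Riemann sphere, and maps $\C_+$ into one of the open discs bounded by it. Let $\Delta$ be the complement of that disc. Then
\[
\mu\mapsto S[E_2\mu]/S[E_1\mu]
\]
is a bijection of $\V$ onto the set of holomorphic maps $\C_+\to\Delta$. The $N$-extremal solutions correspond to the constants in $\partial\Delta$.

(iii) If $E\in\E$, $f\in\HH$ and $\mu\in\V$, then $S[fE\mu]=f\,S[E\mu]$.
\end{pro}

\begin{proof}
The series for $B(x)/(x-z)$ and $D(x)/(x-z)$ converge in $L^2(\mu)$. Integrating termwise and using $S[P_n\mu]=P_nS[\mu]+Q_n$, we get
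\[
S[B\mu]=B\,S[\mu]+A,\qquad S[D\mu]=D\,S[\mu]+C.
\]
This proves (i). These two functions have no common zero, and Nevanlinna's formula says that $\varphi=S[D\mu]/S[B\mu]$. By \eqref{kernel} and $K(z,\bar z)>0$, the function $D/B$ maps $\C_+$ into the lower half-plane. Hence (ii) holds for the basis $B,D$. A change of basis applies the same M\"obius transformation to both quotients, so (ii) holds in general.

For fixed $z$, both sides of (iii) are continuous in $f\in\HH$ and linear in $E$. We may therefore take $f$ to be a polynomial and $E(x)=(x-y)K(x,y)$. The difference of the two sides is then $\int K(x,y)g(x)\,d\mu(x)=g(y)$, where
$g(x)=(x-y)(f(x)-f(z))/(x-z)$. This polynomial vanishes at $y$.
\end{proof}

From now on $0<q<1$, and we use the $q$-shifted factorials of \cite{GR}. Put $\lambda(Z)=(Z-Z^{-1})/2$. The generating function of the $q^{-1}$-Hermite polynomials $h_n(x|q)$ is
\begin{equation}\label{chi}
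\chi_t(x)=\sum_{n=0}^\infty\frac{q^{n(n-1)/2}t^n}{(q;q)_n}h_n(x|q)
=(-tZ,t/Z;q)_\infty,\qquad x=\lambda(Z).
\end{equation}
Their moment problem is indeterminate, and $\V_q$ denotes its set of solutions. The Al-Salam--Chihara polynomials are given by
\begin{equation}\label{gen}
\sum_{n=0}^\infty u_n(x;t_1,t_2)w^n=\frac{\chi_w(x)}{(-t_1w/q,-t_2w/q;q)_\infty}.
\end{equation}
The theorem of Berg and Ismail states that, for $\mu\in\V_q$ and $t_1t_2\notin-q^\Z$, they are orthogonal with respect to the complex measure of total mass one
\begin{equation}\label{nu}
\nu_\mu=\nu_\mu(t_1,t_2)=N^{-1}\chi_{t_1}\chi_{t_2}\,\mu,\qquad N=(-t_1t_2/q;q)_\infty .
\end{equation}
Let $\CC(t_1,t_2)$ be the set of probability measures for which the $u_n$ are orthogonal. The positive definite cases are $t_2=\bar t_1$, and $t_1,t_2$ real with $t_1t_2\ge0$. Among these, the moment problem is indeterminate exactly when $t_2=\bar t_1$ or $q<|t_2/t_1|<1/q$; see \cite[Theorem 3.2]{AI} and \cite[Section 5]{BI}.

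It was observed in \cite{BI} that the measures $\nu_\mu(t,\bar t)$ form a compact convex subset of $\CC(t,\bar t)$, which is proper for real $t\ne0$. It was also noted there that exactly one of the measures $\nu_\mu(t,0)$ is positive when $q<t<1$. The two Nevanlinna parametrizations were computed separately, by Ismail and Masson \cite{IM} and, under conditions on the parameters, by Chihara and Ismail \cite{CI}. Later work constructs and studies particular families of solutions \cite{ChI,CK,Gr,Is20}, or attaches further factors to particular measures \cite{IZZ}. We know of no earlier description of the range of \eqref{nu}, and of no converse.

In Section 2 we relate the two parametrizations and show that $\mu\mapsto\nu_\mu$ is injective for all admissible complex parameters. In Section 3 we find the solutions in its range in every positive definite case. For non-real $t$ the map $\V_q\to\CC(t,\bar t)$ multiplies the parameter by $\chi_t/\chi_{\bar t}$, and it reaches no $N$-extremal solution. For real parameters it reaches either one $N$-extremal solution or a whole arc of them, whenever the problem is indeterminate and $(t_1,t_2)\ne(0,0)$.

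Section 4 contains estimates for the converse, which is proved in Section 5. Suppose that $\mu$ is any positive measure such that the $u_n(x;t,\bar t)$ are orthogonal for $|\chi_t|^2\mu$ for every $t$ in a set $T\subseteq\C$. Theorem \ref{converse} gives a necessary and sufficient condition on $T$ for this to force $\mu$ to be a $q^{-1}$-Hermite measure. No growth condition on $\mu$ is assumed beyond the existence of moments. The examples that prove necessity are built in Section 6.

\sect{Climbing the Ladder}
For $t\ne0$ and $k\in\Z$ put $x_k(t)=\lambda(tq^k)$, $\tc_t=\chi_{-q/t}$ and $\Theta_t=\chi_t\tc_t$. From \eqref{chi},
\begin{equation}\label{products}
\chi_t(z)=\prod_{k\ge0}2tq^k\bigl(z-x_k(t)\bigr),\qquad
\tc_t(z)=\prod_{k<0}\frac{2}{tq^k}\bigl(x_k(t)-z\bigr).
\end{equation}
Note that $\lambda$ maps $\C_+$ into itself and increases on $(0,\infty)$. Also $\lambda(Z)=\lambda(Z')$ if and only if $Z'=Z$ or $Z'=-1/Z$.

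The next lemma identifies the space $\E$ for both problems. It is essentially contained in \cite{IM} and \cite{CI}; we prove it in the form and the parameter range needed here.

\begin{lem}\label{spaces}
(i) For the $q^{-1}$-Hermite problem, $\chi_t$ and $\partial_t\chi_t$ belong to $\HH$. If $t\neq0$, then $\Theta_t$ and $\partial_t\Theta_t$ belong to $\E$.

(ii) For an indeterminate Al-Salam--Chihara problem with $t_1t_2\ne0$, a basis of $\E$ is $\tc_{t_1},\tc_{t_2}$ if $t_1\ne t_2$, and $\tc_t,\partial_t\tc_t$ if $t_1=t_2=t$.
\end{lem}

\begin{proof}
(i) The first claim follows from \eqref{chi} and $\|h_n\|^2=q^{-n(n+1)/2}(q;q)_n$. The $q$-Mehler formula (\cite{IM}, or \cite[(5.9)]{BI} with $z=1$) reads
\[
K(x,\lambda(t))=\chi_{qt}(x)\chi_{-q/t}(x)/(q;q)_\infty .
\]
Hence $\Theta_t(x)=2t(q;q)_\infty(x-\lambda(t))K(x,\lambda(t))$ lies in $\E$. So does its derivative in $t$, because $\E$ has finite dimension.

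(ii) We use Darboux's method. Let $m=\max|t_j|$, so that $qm^2<t_1t_2$. In $|w|<1/m$ the only possible poles of \eqref{gen} are $-q/t_1$ and $-q/t_2$. Thus $u_n(x)=v_n(x)+O(r^n)$ for each fixed $x$ and $r>m$, where
\[
v_n=\alpha_1(-t_1/q)^n+\alpha_2(-t_2/q)^n
\quad\text{or}\quad v_n=(n\alpha_1+\alpha_2)(-t/q)^n,
\]
and $\alpha_1,\alpha_2$ lie in the span of the two proposed basis functions. Choose $r$ with $qmr<t_1t_2$. In both cases
\[
(q^2/t_1t_2)^n\bigl(u_{n+1}(x)u_n(y)-u_n(x)u_{n+1}(y)\bigr)
\]
tends to a constant multiple of $\alpha_1(x)\alpha_2(y)-\alpha_2(x)\alpha_1(y)$. By \cite[(5.11), (5.14)]{BI}, the leading coefficient and the squared norm of $u_n$ are
\[
k_n=\frac{2^nq^{n(n-1)/2}}{(q;q)_n},\qquad
\zeta_n=\Bigl(\frac{t_1t_2}{q^3}\Bigr)^n\frac{(-q^2/t_1t_2;q)_n}{(q;q)_n}.
\]
So $k_n/(k_{n+1}\zeta_n)$ is asymptotic to a constant times $(q^2/t_1t_2)^n$. The Christoffel--Darboux formula now shows that $(x-y)K(x,y)$, as a function of $x$, lies in the span of $\alpha_1,\alpha_2$. Since $\dim\E=2$, the claim follows.
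\end{proof}

\begin{thm}\label{master}
Let $t_1,t_2\in\C$ with $t_1\ne0$ and $t_1t_2\notin-q^\Z$. For every $\mu\in\V_q$,
\begin{equation}\label{key}
N\,S[\tc_{t_1}\nu_\mu]=\chi_{t_2}\,S[\Theta_{t_1}\mu].
\end{equation}
The map $\mu\mapsto\nu_\mu$ is injective on $\V_q$, even when $\chi_{t_1}\chi_{t_2}$ has real zeros.
\end{thm}

\begin{proof}
We have $N\tc_{t_1}\nu_\mu=\chi_{t_2}\Theta_{t_1}\mu$, so \eqref{key} follows from Proposition \ref{general}(iii) and Lemma \ref{spaces}(i). Thus $\nu_\mu$ determines $S[\Theta_{t_1}\mu]$. By Proposition \ref{general}(i) it determines $S[\mu]$, and hence $\mu$.
\end{proof}

\sect{The Range of the Attachment}
Suppose first that the Al-Salam--Chihara problem is indeterminate and $t_1\ne t_2$. For $\mu\in\V_q$ and $\nu\in\CC(t_1,t_2)$ we use the parameters
\begin{equation}\label{param}
\Phi_\mu=\frac{S[\Theta_{t_2}\mu]}{S[\Theta_{t_1}\mu]},\qquad
\Psi_\nu=\frac{S[\tc_{t_2}\nu]}{S[\tc_{t_1}\nu]}
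\end{equation}
of Proposition \ref{general}(ii). The functions $\Theta_{t_1},\Theta_{t_2}$ are independent because their zeros differ. If $\nu_\mu\ge0$, then \eqref{key} and the same formula with $t_1,t_2$ interchanged give
\begin{equation}\label{mult}
\Psi_{\nu_\mu}=\frac{\chi_{t_1}}{\chi_{t_2}}\,\Phi_\mu .
\end{equation}

\begin{thm}\label{complex}
Let $t_1=t\in\C_+$ and $t_2=\bar t$. The parameters \eqref{param} identify both $\V_q$ and $\CC(t,\bar t)$ with the closed unit ball of $H^\infty(\C_+)$. Under these identifications, $\mu\mapsto\nu_\mu$ is multiplication by the Blaschke product $b_t=\chi_t/\chi_{\bar t}$. A measure $\nu\in\CC(t,\bar t)$ equals $\nu_\mu$ for some $\mu\in\V_q$ if and only if
\begin{equation}\label{conditions}
\int\frac{\tc_{\bar t}(x)\,d\nu(x)}{(x-x_0(t))\cdots(x-x_k(t))}=0,\qquad k=0,1,\dots.
\end{equation}
No $N$-extremal solution is of this form.
\end{thm}

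\begin{proof}
The quotients $\Theta_{\bar t}/\Theta_t$ and $\tc_{\bar t}/\tc_t$ have modulus one on $\R$ and have poles in $\C_+$. So $\Delta$ is the closed unit disc for both problems. By \eqref{products}, $b_t$ is a Blaschke product with zeros $x_k(t)$, $k\ge0$. Every $\nu_\mu$ is positive, so \eqref{mult} applies.

Dividing by a Blaschke product preserves the $H^\infty$ norm when the quotient is holomorphic. Hence $\nu$ is in the range if and only if $\Psi_\nu$ vanishes at the zeros of $b_t$, counted with multiplicity. This excludes the unimodular constants. The denominator of $\Psi_\nu$ has no zero in $\C_+$, since $\Psi_\nu$ is bounded and its numerator and denominator have no common zero. Finally, the integrals in \eqref{conditions} are the divided differences of the numerator at the zeros of $b_t$.
\end{proof}

We turn to real parameters. Since $\chi_{-t}(-x)=\chi_t(x)$ and $\V_q$ is invariant under reflection, we may assume $0\le t_2\le t_1$ and $t_1>0$. When $t_1=t_2=t$, we replace \eqref{param} by
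\begin{equation}\label{param2}
\Phi_\mu=-\frac{S[(\partial_t\Theta_t)\mu]}{S[\Theta_t\mu]},\qquad
\Psi_\nu=-\frac{S[(\partial_t\tc_t)\nu]}{S[\tc_t\nu]}.
\end{equation}

\begin{thm}\label{real}
(i) Let $t_1=t_2=t>0$. The parameters \eqref{param2} identify $\V_q$ and $\CC(t,t)$ with $\NN$, and
\[
\Psi_{\nu_\mu}=\Phi_\mu+\gamma_t,\qquad \gamma_t=\partial_t\chi_t/\chi_t .
\]
The range is therefore $\gamma_t+\NN$. Its only $N$-extremal member is $\Psi=\infty$.

(ii) Let $0<qt_1<t_2<t_1$, and put $r=\chi_{t_1}/\chi_{t_2}$ and $I_k=(x_k(t_2),x_k(t_1))$. The parameters \eqref{param} identify $\V_q$ and $\CC(t_1,t_2)$ with $\NN$. The measure $\nu_\mu$ is positive if and only if $r\Phi_\mu\in\NN$, and then $\Psi_{\nu_\mu}=r\Phi_\mu$. A solution $\nu$ is in the range if and only if $\Psi_\nu$ is $0$ or $\infty$, or extends holomorphically across every $I_k$, $k\ge0$, with negative values there. The $N$-extremal members of the range are given by the constants in $[-\infty,0]$.

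(iii) Let $t_1>0$ and $0\le t_2\le qt_1$. Then $\nu_\mu$ is positive for exactly one $\mu\in\V_q$, the $N$-extremal measure supported by $\{x_k(t_1):k\in\Z\}$.
\end{thm}

\begin{proof}
(i) Each factor in \eqref{products} contributes
$\pm1/t+x_k'(t)/(x_k(t)-z)$ to the logarithmic derivative in $t$, and $x_k'(t)>0$. So the logarithmic derivatives of $\chi_t,\tc_t,\Theta_t$ map $\C_+$ into $\C_+$, and Proposition \ref{general}(ii) gives the identifications. Next,
\[
\chi_t^2\,\partial_t\tc_t=\chi_t\,\partial_t\Theta_t-(\partial_t\chi_t)\Theta_t .
\]
Proposition \ref{general}(iii) yields
\[
N\,S[(\partial_t\tc_t)\nu_\mu]=\chi_t\,S[(\partial_t\Theta_t)\mu]-(\partial_t\chi_t)\,S[\Theta_t\mu].
\]
Division by \eqref{key} gives the formula for $\Psi_{\nu_\mu}$. Since $\im\gamma_t>0$, no real constant lies in the range.

(ii) The intervals $I_k$, $k\in\Z$, have disjoint closures. By \eqref{products}, $\arg r(z)$ is the sum of the angles subtended at $z\in\C_+$ by the $I_k$ with $k\ge0$. Thus $r$ maps $\C_+$ into $\C_+$, and on $\R$ it is negative exactly on these intervals. The same holds for $\tc_{t_1}/\tc_{t_2}$ with $k<0$, and for $\Theta_{t_1}/\Theta_{t_2}$ with $k\in\Z$. This gives the identifications. If $\nu_\mu\ge0$, then $r\Phi_\mu\in\NN$ by \eqref{mult}.

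Conversely, suppose that $\Phi=\Phi_\mu$ satisfies $r\Phi\in\NN$. We must show that $\mu(I_k)=0$ for $k\ge0$. If $\Phi$ is $0$ or $\infty$, then $\mu$ is supported by the zeros of $\Theta_{t_2}$ or $\Theta_{t_1}$, and this is clear. Otherwise $0\le\arg\Phi\le\pi-\arg r$, so $\arg\Phi\to0$ at every point of $I_k$. Schwarz reflection applied to $\log\Phi$ extends $\Phi$ across $I_k$, with positive values on $I_k$. By Proposition \ref{general}(i),
\[
S[\mu]=-\frac{\Theta_{t_2}^\flat-\Phi\,\Theta_{t_1}^\flat}{\Theta_{t_2}-\Phi\,\Theta_{t_1}}.
\]
The denominator has no zero on $I_k$, where $\Theta_{t_2}/\Theta_{t_1}<0$. So $S[\mu]$ extends across $I_k$ with real values, and $\mu(I_k)=0$.

The solutions in the range are therefore those with $\Psi/r\in\NN$. We have just seen that such a $\Psi$ is $0$, $\infty$, or negative on each $I_k$, $k\ge0$. If, conversely, $\Psi\in\NN$ is negative on these intervals, then the Poisson formula for the bounded function $\arg\Psi$ gives $\arg r\le\arg\Psi\le\pi$. Hence $\Psi/r\in\NN$.

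(iii) The stated measure exists because $\Theta_{t_1}$ is a real element of $\E$. The product $\chi_{t_1}\chi_{t_2}$ vanishes at $x_k(t_1)$ for $k\ge0$ and is positive there for $k<0$, so $\nu_\mu\ge0$ for this measure. The Al-Salam--Chihara problem is determinate, and $\mu\mapsto\nu_\mu$ is injective by Theorem \ref{master}. This proves uniqueness.
\end{proof}

In particular, if $(t_1,t_2)\ne(0,0)$, then the attachment reaches all of $\CC(t_1,t_2)$ only in the determinate case.

\sect{Growth and Independence}
We now prepare the converse. It concerns the pairs $(t,\bar t)$, with $t$ real or not, for which $\nu_\mu$ is positive for every $\mu$. Put $F_t=\chi_t\chi_{\bar t}$, so that $F_t=|\chi_t|^2$ on $\R$. The function $\Theta_{-i}\in\E$ has its zeros in the lower half-plane, so it is a multiple of $D-\varphi B$ for a constant $\varphi\in\C_+$. Hence, for a suitable $c>0$,
\begin{equation}\label{mu0}
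d\mu_0(x)=c\,|\Theta_{-i}(x)|^{-2}\,dx
\end{equation}
belongs to $\V_q$; compare \cite{IM}.

Let $\W(t)$ be the set of positive measures $\mu$ on $\R$, with moments of all orders, for which the measure \eqref{nu} belongs to $\CC(t,\bar t)$. The theorem of Berg and Ismail says that $\V_q\subseteq\W(t)$. Thus $\mu\in\W(t)$ if and only if
\begin{equation}\label{W}
\int pF_t\,d\mu=\int pF_t\,d\mu_0\qquad\text{for all polynomials }p.
\end{equation}
With $\R_+=(0,\infty)$, the condition $\mu\in\R_+\W(t)$ says just that $F_t\mu$ is a non-zero orthogonality measure for the $u_n(x;t,\bar t)$. The sets $a\W(t)$, $a>0$, are disjoint. Since $F_{t/q}$ is a polynomial multiple of $F_t$, we have
\begin{equation}\label{nested}
\W(0)=\V_q,\qquad \W(\bar t)=\W(t)\subseteq\W(t/q).
\end{equation}
Accordingly we call $s$ and $t$ {\it equivalent} if $s\in tq^\Z\cup\bar tq^\Z$.

We use the notation
\[
L=\log\frac1q,\quad \br z=\max(1,2|z|),\quad
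\Lambda(z)=\exp\frac{\log^2\br z}{2L},\quad \tau(t)=\frac12+\frac{\log|t|}{L}.
\]
The constants implied by $\lesssim$ and $\asymp$ may depend on the fixed parameters and measures, but not on $z$, $x$, $n$ or $R$.

\begin{lem}\label{growth}
For $t\ne0$ we have $|\chi_t(z)|\lesssim\Lambda(z)\br z^{\tau(t)}$ on $\C$. For fixed $\varepsilon>0$, the reverse estimate holds at all points $z$ whose distance from the zeros of $\chi_t$ is at least $\varepsilon\br z$.
\end{lem}

\begin{proof}
It suffices to consider large $z$. Put $y=\log|2tz|$, and let $n$ be the number of $k\ge0$ with $kL\le y$. Divide the $k$th factor of $\chi_t$ in \eqref{products} by $2tq^kz$ when $k<n$. The $k$th factor is then $1+O(q^{|k-n|})$ for every $k$, so the product of these factors is bounded. All but boundedly many of them are close to $1$, and under the distance condition the rest are bounded away from $0$. Finally,
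\[
\sum_{k<n}\log|2tq^kz|=ny-\tfrac12Ln(n-1)=\frac{y^2}{2L}+\frac y2+O(1),
\]
and $y=\log\br z+\log|t|$.
\end{proof}

Since $\tau(t)+\tau(-q/t)=0$, it follows that $|\Theta_{-i}|\asymp\Lambda^2$ in the closed upper half-plane and $|\Theta_i|\asymp\Lambda^2$ in the closed lower one. In particular $d\mu_0\asymp\Lambda^{-4}dx$.

We say that a complex measure $\rho$ on $\R$ has {\it type} $\beta$ if
\[
\int\br x^n\,d|\rho|(x)\lesssim e^{L(n+\beta)^2/4},\qquad n=0,2,4,\dots.
\]

\begin{lem}\label{type}
(i) If $t\neq0$ and $\mu\in\R_+\W(t)$, then $F_t\mu$ has type $2\tau(t)+1$.

(ii) If $\rho$ has type $\beta$, then $\int_{R\le\br x<2R}\Lambda^2\,d|\rho|\lesssim R^\beta$ for $R\ge1$.

(iii) If $\rho$ has type $\beta$ and all its moments vanish, then on each non-real ray from the origin
\[
|S[\rho](z)|\lesssim\Lambda(z)^{-2}\br z^{\beta-1},\qquad |z|\ge1 .
\]
\end{lem}

\begin{proof}
All three parts rest on the identity
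\begin{equation}\label{square}
\br z^ne^{-L(n+\beta)^2/4}=\Lambda(z)^2\br z^{-\beta}
\exp\Bigl(-\frac L4\Bigl(n+\beta-\frac2L\log\br z\Bigr)^2\Bigr).
\end{equation}
(i) For even $n$ we have $\br x^n\le1+(2x)^n\le2\br x^n$. So by \eqref{W} we may assume $\mu=\mu_0$. Then $F_t\,d\mu_0\lesssim\Lambda^{-2}\br x^{\beta-1}dx$ with $\beta=2\tau(t)+1$. The integral of the last factor in \eqref{square} against $dx/\br x$ is bounded in $n$.

(ii) Choose an even $n\ge0$ with $n+\beta-(2/L)\log R=O(1)$. The last factor in \eqref{square} is then bounded below for $R\le\br x<2R$.

(iii) Since the moments vanish, $(2z)^nS[\rho](z)=\int(2x)^n(x-z)^{-1}d\rho(x)$. Choose $n$ as in (ii) with $R=\br z$, and use $|x-z|\gtrsim\br z$.
\end{proof}

The next proof adapts the usual argument for the independence of hypergeometric terms. Some care is needed, because functions invariant under $Z\mapsto qZ$ need not be constant.

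\begin{lem}\label{indep}
If $s_1,s_2,s_3$ are non-zero and pairwise inequivalent, then $F_{s_1},F_{s_2},F_{s_3}$ have no zero common to all three, and they are linearly independent over the polynomials.
\end{lem}

\begin{proof}
Regard $F_j=F_{s_j}(\lambda(Z))$ as a function of $Z\ne0$. Its zeros are
\begin{equation}\label{zeros}
s_jq^n,\quad \bar s_jq^n,\quad -q^{-n}/s_j,\quad -q^{-n}/\bar s_j,\qquad n\ge0.
\end{equation}
At a common zero $Z$, each $s_j$ would be equivalent to $Z$ or to $-1/Z$. Two of them would then be equivalent, so there is no common zero.

For $j\ne k$ the quotient $F_j/F_k$ vanishes at $s_jq^n$ for all large $n$, so it is not rational in $Z$. Hence a non-trivial relation $\sum p_jF_j=0$ with coefficients rational in $Z$ has all $p_j\ne0$, and any two such relations are proportional. By \eqref{chi}, each $F_j(qZ)/F_j(Z)$ is rational. Replacing $Z$ by $qZ$ in a relation therefore gives a second one, and proportionality shows that $p_jF_j/(p_kF_k)$ is invariant under $Z\mapsto qZ$.

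This quotient vanishes at $s_jq^n$ for large $n$, hence for all $n\in\Z$. Taking $n$ large and negative and comparing with \eqref{zeros}, we get $s_j^2\in-q^\Z$, since $|s_j|^2\in-q^\Z$ is impossible. So each $s_j$ is equivalent to $i$ or to $iq^{1/2}$, a contradiction.
\end{proof}

We shall use two facts about entire functions of order zero \cite{Bo}. A quotient of two of them has order zero if it is entire. If one of them is $O(|z|^m)$ along a ray, then it is a polynomial, by the Phragm\'en--Lindel\"of theorem. Such functions arise as follows. If $\rho$ is a finite complex measure with $\int F_t\br x^{-1}d|\rho|<\infty$, then
\begin{equation}\label{entire}
S[F_t\rho](z)-F_t(z)S[\rho](z)=\int\frac{F_t(x)-F_t(z)}{x-z}\,d\rho(x)
\end{equation}
is entire of order zero. Indeed, the integrand is bounded by $\max_{|w-z|\le1}|F_t'(w)|$ when $|x-z|\le1$, and by a constant times $\br z(F_t(x)+|F_t(z)|)/\br x$ otherwise.

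\begin{lem}\label{descent}
Let $\sigma$ be a complex measure on $\R$ with absolute moments of all orders. Let $s_1,\dots,s_m$ be non-zero and pairwise inequivalent. Suppose that each $F_{s_j}\sigma$ has vanishing moments and has some type $\beta_j$. Assume either that $m=3$, or that $m=2$, $|s_1s_2|<q$ and $\beta_j=2\tau(s_j)+1$. Then all moments of $\sigma$ vanish.
\end{lem}

\begin{proof}
Write $F_j=F_{s_j}$ and $g_j=S[F_j\sigma]-F_jS[\sigma]$. By \eqref{entire}, the functions $g_j$ and
\[
H_{jk}=F_jg_k-F_kg_j=F_jS[F_k\sigma]-F_kS[F_j\sigma]
\]
are entire of order zero. Fix a non-real ray from the origin containing none of the points $-1/s_j$, $-1/\bar s_j$. By Lemmas \ref{growth} and \ref{type}(iii), along this ray
\[
F_jS[F_k\sigma]=O\bigl(|z|^{2\tau(s_j)+\beta_k-1}\bigr).
\]
So the $H_{jk}$ are polynomials. If $m=3$, they vanish by Lemma \ref{indep} and the identity
\[
F_1H_{23}+F_2H_{31}+F_3H_{12}=0.
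\]
If $m=2$, the exponent for $j\ne k$ is $2+2L^{-1}\log|s_1s_2|<0$, so again $H_{12}=0$. In this case $F_1$ and $F_2$ have no common zero, by \eqref{zeros} and $|s_1s_2|<1$.

In both cases $g_j/F_j$ does not depend on $j$ and has no poles. It is therefore entire of order zero. It equals $S[F_j\sigma]/F_j-S[\sigma]$, which tends to $0$ along the ray, so it vanishes identically. Hence $S[\sigma]=S[F_1\sigma]/F_1$ decays faster than every power of $|z|$ along the ray. The asymptotic expansion $S[\sigma](z)\sim-\sum z^{-n-1}\int x^nd\sigma$ now shows that the moments vanish.
\end{proof}

\sect{Descending the Ladder}
Part (a) of the following theorem uses orthogonality alone. In part (b) the measures $\nu_\mu(t,\bar t)$ are also required to have total mass one.

\begin{thm}\label{converse}
Let $T\subseteq\C$ be non-empty.

(a) We have $\bigcap_{t\in T}\R_+\W(t)=\R_+\V_q$ if and only if at least one of the following holds:
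\begin{itemize}
\item[(1)] $\inf_{t\in T}|t|=0$;
\item[(2)] $T$ contains three pairwise inequivalent points;
\item[(3)] $T$ contains inequivalent points $s,t$ with $|st|\le q^{3/2}$.
\end{itemize}

(b) We have $\bigcap_{t\in T}\W(t)=\V_q$ if and only if (1) or (2) holds, or
\begin{itemize}
\item[(3$'$)] $T$ contains inequivalent points $s,t$ with $|st|<q$.
\end{itemize}
\end{thm}

For two non-zero points $s,t$ we put
\[
\kappa=2\tau(s)+2\tau(t)=2+2L^{-1}\log|st|.
\]
The inequalities in (3) and (3$'$) say that $\kappa\le-1$ and $\kappa<0$, respectively. By Lemmas \ref{growth} and \ref{type}, every $\mu\in\R_+\W(t)$ satisfies
\begin{equation}\label{shell}
\int_{R\le\br x<2R}F_sF_t\,d\mu\lesssim R^{\kappa+1},\qquad R\ge1.
\end{equation}

\begin{proof}[Proof of sufficiency]
The inclusions $\supseteq$ are the theorem of Berg and Ismail. By \eqref{nested} we may assume $0\notin T$. Equality in (a) implies equality in (b), because the sets $a\W(t)$ are disjoint.

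\smallskip
{\it Condition (3$'$).} If $\mu\in\W(s)\cap\W(t)$, then Lemma \ref{descent} applies to $\sigma=\mu-\mu_0$, by \eqref{W} and Lemma \ref{type}(i). Hence $\mu\in\V_q$.

\smallskip
{\it Condition (3).} Let $\mu\in a\W(s)\cap b\W(t)$. By the previous case it suffices to prove $a=b$. Put $\rho=F_s(\mu-a\mu_0)$. Lemmas \ref{growth} and \ref{type} give $F_t(iy)S[\rho](iy)=O(y^\kappa)$ as $y\to+\infty$. By \eqref{shell}, $\int F_t\br x^{-1}d|\rho|$ is finite, so $S[F_t\rho](iy)\to0$. The entire function \eqref{entire} thus tends to zero along a ray, and vanishes. This shows that
\[
S[F_sF_t(\mu-a\mu_0)](iy)=O(y^\kappa).
\]
The same holds with $b$ in place of $a$. Subtracting, we get
\[
(a-b)\,y\,S[F_sF_t\mu_0](iy)=O(y^{\kappa+1}).
\]
Now $y\,\im S[F_sF_t\mu_0](iy)$ increases to $\int F_sF_t\,d\mu_0>0$, so $a=b$ if $\kappa<-1$. If $\kappa=-1$, the density of $F_sF_t\mu_0$ is comparable to $1/\br x$ at distance at least $\varepsilon\br x$ from the zeros, by Lemma \ref{growth}. The integral is then infinite, and again $a=b$.

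\smallskip
{\it Condition (2).} Let $\mu\in\R_+\W(s_j)$ for three pairwise inequivalent points $s_j$. We remove the three unknown constants with the raising operator of the $q^{-1}$-Hermite polynomials (see \cite{Is93}). For $x=\lambda(Z)$, $Z>0$, put $x^\pm=\lambda(q^{\pm1/2}Z)$ and
\[
(\mathcal Rf)(x)=\frac{Z^2f(x^+)-Z^{-2}f(x^-)}{Z+Z^{-1}}.
\]
If $f$ is a polynomial of degree $n$, the numerator is a Laurent polynomial in $Z$ of top degree $n+2$ which changes sign under $Z\mapsto-1/Z$. Hence $\mathcal Rf$ is a polynomial of degree exactly $n+1$.

Define a real measure $\sigma$ on $\R$ by $\int f\,d\sigma=\int\mathcal Rf\,d\mu$. It is the difference of two image measures under the maps $x\mapsto x^\pm$. Since $Z^{\pm1}\lesssim\br x$ and $\br{x^\pm}\le c\br x$ for some $c$, it has absolute moments of all orders. Write $\alpha'=q^{-1/2}\alpha$. From \eqref{chi},
\begin{equation}\label{shift}
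\chi_{\alpha'}(x^+)=\Bigl(1-\frac{\alpha}{qZ}\Bigr)\chi_\alpha(x),\qquad
\chi_{\alpha'}(x^-)=\Bigl(1+\frac{\alpha Z}{q}\Bigr)\chi_\alpha(x).
\end{equation}
Let $s$ be one of the $s_j$. By \eqref{shift},
\[
\int\br x^nF_{s'}\,d|\sigma|\lesssim c^n\int\br x^{n+2}F_s\,d\mu ,
\]
so $F_{s'}\sigma$ has some type, by Lemma \ref{type}(i). Formula \eqref{shift} also gives
\[
\mathcal R(\chi_{\alpha'}\chi_{\beta'})
=\Bigl(2x-\frac{\alpha+\beta}q\Bigr)\chi_\alpha\chi_\beta
=(1-q)\,u_1(x;\alpha,\beta)\,\chi_\alpha\chi_\beta .
\]
Take $\alpha=q^{-k}s$ with $k\ge0$, and $\beta=\bar s$. The right side has $\mu_0$-integral zero, by the theorem of Berg and Ismail. It is a polynomial multiple of $F_s$, so its $\mu$-integral is zero too. On the other hand, $\chi_{\alpha'}\chi_{\beta'}$ is $F_{s'}$ times a polynomial of degree exactly $k$. Thus all moments of $F_{s'}\sigma$ vanish.

Lemma \ref{descent}, applied to $s_1',s_2',s_3'$, gives $\int\mathcal Rp\,d\mu=0$ for all polynomials $p$. The same argument applies to $\mu_0$. The constant $1$ and the polynomials $\mathcal Rp$ span all polynomials, so the moments of $\mu$ are proportional to those of $\mu_0$.

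\smallskip
{\it Condition (1).} If $T$ contains two inequivalent points, then (3) holds. Otherwise all points of $T$ are equivalent. Let $\mu$ belong to the intersection in (a). By \eqref{nested}, the constant $a$ with $\mu\in a\W(t)$ is the same for all $t\in T$, and we may assume $a=1$. Take $t_n\in T$ with $t_n\to0$. The moments of $F_{t_n}\mu$ equal those of $F_{t_n}\mu_0$, and these converge to the moments of $\mu_0$ by continuity of the coefficients of the Al-Salam--Chihara polynomials. In particular each moment is bounded in $n$, so the tails of every moment integral are uniformly small. Since $F_{t_n}\to1$ locally uniformly, the moments also converge to those of $\mu$. Hence $\mu\in\V_q$.
\end{proof}

\sect{Sharpness}
The counterexamples are small bounded perturbations of the density \eqref{mu0}.

\begin{pro}\label{examples}
Let $s,t$ be inequivalent.

(i) If $q\le|st|<1$, then $\W(s)\cap\W(t)$ contains a measure outside $\V_q$.

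(ii) If $q^{3/2}<|st|<q$, then $a\W(s)\cap\W(t)$ is non-empty for all $a$ close to $1$.
\end{pro}

\begin{proof}
We have $\kappa\ge0$ in (i) and $-1<\kappa<0$ in (ii). Choose $u>0$ so that neither $u$ nor $-1/u$ is equivalent to $s$ or $t$. Let $\mu_1\in\V_q$ be the $N$-extremal measure supported by the zeros of $\Theta_u$.

The zero sets of $F_s$, $F_t$ and $\Theta_u$ are pairwise disjoint, by \eqref{zeros} and $|st|<1$. Their union $Y$ consists of finitely many sequences asymptotic to $cq^{-k}$, with constants $c$ that are distinct modulo $q^\Z$. So there is $\varepsilon\in(0,1)$ such that
\[
|w-w'|\ge\varepsilon\max(\br w,\br{w'})\qquad\text{for distinct }w,w'\in Y.
\]
Let $\Gamma$ be the union of the positively oriented circles $|z-w|=\varepsilon\br w/4$, where $w$ runs through the distinct zeros of $F_t$. Each circle encloses exactly one point of $Y$, and
\begin{equation}\label{sep}
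|z-w|\gtrsim\max(\br z,\br w),\qquad z\in\Gamma,\ w\in Y.
\end{equation}
The same estimate holds on a suitable sequence of circles $|z|=R_n\to\infty$.

Put $M=1$ in case (i) and $M=S[F_sF_t\mu_1]$ in case (ii). In both cases $|M(z)|\lesssim\br z^\kappa$ on $\Gamma$ and on the large circles. In case (ii) this follows from \eqref{shell} and \eqref{sep}, since
\[
\sum_{j\ge0}\frac{2^{j(\kappa+1)}}{\max(2^j,\br z)}\lesssim\br z^\kappa
\qquad\text{for }-1<\kappa<0.
\]

Let $X$ be the space of entire functions $f$ with $|f|\lesssim\Lambda^2\br z^m$ for some $m$. Define
\[
\ell(f)=\frac1{2\pi i}\int_\Gamma\frac{f(z)M(z)}{F_s(z)F_t(z)}\,dz,\qquad f\in X.
\]
By Lemma \ref{growth}, $|M/(F_sF_t)|\lesssim\Lambda^{-4}$ on $\Gamma$. The length of $\Gamma$ inside any disc is at most a constant times the radius of the disc, because the centres of the circles grow geometrically. So arc length on $\Gamma\cap\C_+$ is a Carleson measure. The function $f/\Theta_{-i}^2$ is holomorphic in the closed upper half-plane and decays there faster than every power, so it belongs to $H^1(\C_+)$. Carleson's embedding theorem \cite[Theorem II.3.9]{Ga} gives
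\[
\int_{\Gamma\cap\C_+}|f|\Lambda^{-4}|dz|
\lesssim\int_{\Gamma\cap\C_+}|f/\Theta_{-i}^2|\,|dz|
\lesssim\int|f|\,d\mu_0,
\]
with constants independent of $f$. The lower half-plane is treated in the same way with $\Theta_i$. Thus $\ell$ is bounded for the norm of $L^1(\mu_0)$.

By the Hahn--Banach theorem, $\ell(f)=\int fg\,d\mu_0$ on $X$ for some bounded function $g$. By symmetry under conjugation, $\ell(f)$ is real whenever $f$ is real on $\R$. We may therefore replace $g$ by its real part. For small real $\delta$, the measure $\mu=(1+\delta g)\mu_0$ is positive.

Let $p$ be a polynomial. Then $\ell(pF_t)=0$, since $M/F_s$ is holomorphic inside each circle of $\Gamma$. So $\mu\in\W(t)$. Next, $\ell(pF_s)$ is the sum of the residues of $pM/F_t$ at the zeros of $F_t$. The integrals of $pM/F_t$ over the circles $|z|=R_n$ tend to zero, so the sum of all its residues is zero.

In case (i) there are no other poles. Hence $\ell(pF_s)=0$ and $\mu\in\W(s)$. For
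\[
f=\chi_{qt}\chi_{\bar t}=\frac{F_t}{2t(z-x_0(t))}
\qquad\text{we have}\qquad
\ell(f)=\frac1{2tF_s(x_0(t))}\ne0 .
\]
Both factors of $f$ lie in $\HH$, so all measures in $\V_q$ give $f$ the same integral. Therefore $\mu\notin\V_q$ when $\delta\ne0$.

In case (ii), the residue of $pM/F_t$ at a mass point $x$ of $\mu_1$ is $-p(x)F_s(x)\mu_1(\{x\})$. Hence
\[
\ell(pF_s)=\int pF_s\,d\mu_1=\int pF_s\,d\mu_0,
\]
and $\mu\in(1+\delta)\W(s)$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{converse}]
Suppose that (1) and (2) fail, together with (3) in part (a) or (3$'$) in part (b). Adding a point of large modulus if necessary, we may assume that $T$ meets exactly two equivalence classes. Let $s,t\in T$ have least modulus in their respective classes. By \eqref{nested}, the intersections over $T$ equal those over $\{s,t\}$. If $|st|\ge1$, replace $t$ by $tq^k$ so that $q\le|st|<1$; this can only shrink the intersections.

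If $q\le|st|<1$, Proposition \ref{examples}(i) gives a measure in $\W(s)\cap\W(t)$ outside $\V_q$. It is also outside $\R_+\V_q$, since the sets $a\W(t)$ are disjoint. This settles (b), and it settles (a) unless $q^{3/2}<|st|<q$. In that case Proposition \ref{examples}(ii) gives a measure in $a\W(s)\cap\W(t)$ with $a\ne1$, and such a measure cannot lie in $\R_+\V_q$.
\end{proof}

Positivity of the attached measures enters the converse through Lemma \ref{type}(i), which bounds their tails in terms of their moments. For pairs $(t_1,t_2)$ that are not conjugate this bound is not available, and Theorem \ref{converse} makes no claim about them.

\end{document}
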